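# Finitely presented expansive algebraic actions with positive entropy and no homoclinic points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Meyerovitch constructed an expansive algebraic action of an amenable group with positive entropy and trivial homoclinic group. Its dual module is not finitely presented. Barbieri, García-Ramos and Li left open whether, for finitely presented expansive algebraic actions, positive entropy forces a nonzero homoclinic point, and whether completely positive entropy forces a dense homoclinic group. We answer both questions negatively. Our first example has one generator and two relations, and the acting group can be finitely presented and metabelian.

## 1. Introduction

An *algebraic action* of a countable group Γ is an action by automorphisms on a compact metrizable abelian group X. It is *finitely presented* if the Pontryagin dual of X is a finitely presented ℤΓ-module. The *homoclinic group* Δ(X) consists of the points x with γx → 0 as γ → ∞. It is nonzero exactly when X has an off-diagonal asymptotic pair. For amenable Γ, we write h(X) for the entropy and abbreviate "completely positive entropy" to CPE.

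### Previous results

Chung and Li [CL] asked whether every expansive action of an amenable group with positive entropy has an off-diagonal asymptotic pair. For expansive algebraic actions, consider the implications

- **(i)** h(X) > 0 implies Δ(X) ≠ 0;
- **(ii)** CPE implies that Δ(X) is dense in X.

Their converses always hold [CL]. Lind and Schmidt [LS] proved (i) and (ii) for ℤ^d. Chung and Li proved them when ℤΓ is left Noetherian, in particular for polycyclic-by-finite groups.

Meyerovitch [M] showed that (i) follows from pseudo-orbit tracing, and that expansive principal actions have this property. He also showed that (i) and (ii) fail in general [M, Theorem 1.2 and §4]. His acting group is locally finite, and his module needs infinitely many relations.

Barbieri, García-Ramos and Li [BGL, Theorem 1.1] proved (i) and (ii) for finitely presented actions, provided that Γ satisfies the strong Atiyah conjecture and its finite subgroups have bounded order. Directly after that theorem, they state as open whether these implications hold for finitely presented actions of all amenable groups. To my knowledge these are the best previous results; see also the survey [GL, §5.1].

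### New results

Let L = (ℤ/2) ≀ ℤ be the lamplighter group. For f ∈ ℤΓ, let X_f be the principal action dual to ℤΓ/ℤΓf.

**Theorem A.** *Let Γ be a countable amenable group containing L × L, and let 0 < ε < 1. There are f, e ∈ ℤΓ, with f invertible in ℓ¹(Γ), such that the action X dual to ℤΓ/(ℤΓf + ℤΓe) is expansive and satisfies*

$$\Delta(X)=0,\qquad h(X)\ge(1-\varepsilon)\,h(X_f)>0 .$$

**Theorem B.** *There is a finitely generated solvable group Γ₀ such that every countable amenable group containing Γ₀ has a finitely presented expansive algebraic action with CPE whose homoclinic group is not dense. One can take Γ₀ to be a central extension, with kernel ℤ/2, of ((ℤ/6) ≀ ℤ) × ((ℤ/2) ≀ ℤ²).*

Thus both (i) and (ii) fail for finitely presented actions. Every finitely generated metabelian group embeds in a finitely presented metabelian group [Ba]. So in Theorem A the acting group can also be finitely presented and metabelian. By [BGL, Corollary 6.10], the action in Theorem A does not have the strong topological Markov property.

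Theorem A is optimal in three respects.

1. One relation does not suffice, since expansive principal actions have dense homoclinic group [CL, Lemma 5.4]. By Theorem A, one further relation can destroy every nonzero homoclinic point while keeping almost all the entropy.
2. The group Γ cannot be abelian. A finitely presented action is co-induced from a finitely generated subgroup, and co-induction preserves entropy [DGRS], so [CL] would apply.
3. The space X cannot be totally disconnected. It would then be a subshift of finite type, and [M] would apply.

I do not know whether a finitely presented expansive action can have both CPE and trivial homoclinic group.

### Sources of ideas

Both proofs make finitely many relations enforce infinitely many constraints like those in [M]. Encoding automata in lamplighter group rings by Fourier transform comes from work on the Atiyah problem, notably by Austin [A] and Grabowski [G]. The automaton in §3 uses Bennett's device of undoing a computation [Be]. The anticommuting involutions in §4 are modelled on Powers's binary shifts [P].

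## 2. Preliminaries

Let 𝕋 = ℝ/ℤ. The ring ℤΓ acts on functions on Γ by

$$(\rho x)(\gamma)=\sum_g\rho_g\,x(g^{-1}\gamma).$$

The dynamics is right translation, which commutes with this action. For a matrix C over ℤΓ with k columns, the group

$$X_C=\{x\in(\mathbb T^\Gamma)^k: Cx=0\}$$

is dual to the quotient of (ℤΓ)^k by the left submodule generated by the rows of C. A row r gives the character x ↦ (rx)(1). We allow C to have infinitely many rows. The norm ‖·‖₁ of a finite matrix is the sum of the ℓ¹-norms of its entries.

If the entries of C lie in ℤH for a subgroup H, then X_C is the product, over the cosets Hγ, of copies of the corresponding H-system. A homoclinic point restricts to a homoclinic point on each coset.

**Lemma 1** (cf. [CL]). *Suppose k rows of C form a matrix A invertible over ℓ¹(Γ). Then X_C is expansive. Every homoclinic point has a lift y ∈ ℓ¹(Γ)^k such that ry ∈ ℤΓ for each row r of C.*

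*Proof.* Lift x ∈ X_C to y with entries in [−1/2, 1/2]. Then ry is integer-valued for each row r. If ‖y‖_∞ < 1/‖A‖₁, then Ay = 0 and hence y = 0. This proves expansiveness.

If x is homoclinic, then y vanishes at infinity, so every ry is finitely supported. In particular, y = A⁻¹(Ay) is summable. ∎

We will bound entropy from below as follows. Suppose there is a fixed c > 0 such that, for every finite F ⊂ Γ, some exp(h₀|F|) points pairwise differ by at least c at a coordinate in F. Then the entropy is at least h₀.

**Lemma 2.** *Let 𝒞 be a nonempty finite translation-invariant family of functions on a finite group N′, and let F ⊂ N′. Then 𝒞 has at least |𝒞|^{|F|/|N′|} distinct restrictions to F.*

*Proof.* The |N′| translates of F cover every point |F| times, and all carry the same number of restrictions. Apply Shearer's inequality [CGFS]. ∎

We use two further published results for amenable Γ.

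- If f ∈ ℤΓ is invertible in ℓ¹(Γ), then h(X_f) is the logarithm of the Fuglede–Kadison determinant of f [Li]. In particular, h(X_f) ≤ log ‖f‖₁.
- An algebraic action X has a closed invariant subgroup IE(X) such that X/IE(X) has zero entropy. The action has CPE if and only if IE(X) = X. If X is expansive, then Δ(X) ⊂ IE(X) [CL, §§5, 7, 8].

## 3. Proof of Theorem A

Choose r ≥ 5 so large that

$$\eta:=2^{3-r}+(2^r-1)^{-1}<\varepsilon ,$$

and put Λ = (ℤ/2)^r. Since Λ ≀ ℤ embeds in L, the group Γ contains

$$G=(\Lambda\wr\mathbb Z)^2=N\rtimes\mathbb Z^2,\qquad N=\bigoplus_{\mathbb Z}\Lambda\oplus\bigoplus_{\mathbb Z}\Lambda .$$

Let Ω be the dual of N. A point ω ∈ Ω consists of two bi-infinite tapes whose letters are characters of Λ. Call the sites of the first tape *cells* and those of the second tape *heights*.

Fourier transform identifies ℤ[1/2]N with the locally constant ℤ[1/2]-valued functions on Ω. It sends elements of ℤN to integer-valued functions, and elements of ℓ¹(N) injectively to continuous functions. For v ∈ ℤ²,

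$$(v\varphi v^{-1})(\omega)=\varphi(\omega^v),$$

where ω^v is ω seen from the position v.

### 3.1. A reversible walker

Fix a subgroup A₀ < Λ of index 8, and five distinct letters that are trivial on A₀. A *block* consists of five consecutive cells carrying these letters in a fixed order. Distinct blocks cannot overlap. A cell in no block is *free*.

For a block b, let b⁺ and b⁻ be the immediately adjacent blocks to its right and left, when they exist. A *run* is a maximal sequence of adjacent blocks. A height is *marked* if its letter is the trivial character.

Given ω, a walker moves on ℤ² = {cells} × {heights}. Write (b,n,k) for the position at the n-th cell of b and at height k, and call n the *lane*.

| Position | Successor | Predecessor |
|---|---|---|
| free cell | one cell right, same height | one cell left, same height |
| (b,1,k) | (b⁺,1,k+1) if b⁺ exists; otherwise (b,2,k) | (b⁻,1,k−1) if b⁻ exists; otherwise one cell left |
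| (b,2,k) | (b⁻,2,k+1) if b⁻ exists and k is marked; otherwise (b,3,k) | (b,1,k) if b⁺ does not exist; otherwise (b⁺,2,k−1) if k−1 is marked, and (b,3,k) if not |
| (b,3,k) | (b,4,k) if b⁺ does not exist; otherwise (b⁺,3,k−1) if k−1 is marked, and (b,2,k) if not | (b⁻,3,k+1) if b⁻ exists and k is marked; otherwise (b,2,k) |
| (b,4,k) | (b⁻,4,k−1) if b⁻ exists; otherwise (b,5,k) | (b⁺,4,k+1) if b⁺ exists; otherwise (b,3,k) |
| (b,5,k) | (b⁺,5,k) if b⁺ exists; otherwise one cell right | (b⁻,5,k) if b⁻ exists; otherwise (b,4,k) |

The middle column defines the motion. The last column is its inverse, so the motion is a bijection of ℤ².

The following positions are *traps*:

- (b,2,k), when b⁻ does not exist and k is marked;
- (b,3,k), when b⁺ exists and k−1 is not marked.

Traps do not alter the motion. Let s(ω) be the successor of the origin, and put θ(ω) = ω^{s(ω)}. The function s is locally constant. The map θ is a bijection of Ω, because the origin has exactly one predecessor in each configuration. Let K be the clopen set of ω for which the origin is a trap.

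For j ≥ 1, let I_j be the interval of heights [j−1, 2j−2]. It has j elements.

**Lemma 3.**

(a) *If cell 0 is free and no I_j is entirely marked, then θⁱω ∉ K for all i ≥ 0.*

(b) *The set ⋃_{i≥0} θ⁻ⁱK is dense in Ω.*

*Proof.* Suppose the walker enters a run of j blocks from the left at height k. Lane 1 takes it to the last block, at height k+j−1. In lane 2 it moves left and up for as long as the heights are marked. It meets a trap of the first kind exactly when k+I_j is entirely marked.

It then retraces its lane 2 path in lane 3, so it meets no trap of the second kind. It retraces its lane 1 path in lane 4, and leaves through lane 5 at its original height k. If instead the run is infinite to the right, the walker stays in lane 1 forever. This proves (a).

For (b), prescribe both tapes on [−n,n]. Mark all other heights, and fill all other cells with a letter that occurs in no block. In a finite run the walker spends finite time in each lane. Its lane number increases until it exits to the right, unless it passes from lane 3 to lane 2, which happens only at a trap.

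So the walker either meets a trap or reaches a free cell to the right of n, at some height k. In the second case, insert a run of j blocks further to the right, with k+j−1 > n. The walker meets a trap in that run. ∎

### 3.2. The two relations

Put U_v = {ω : s(ω) = v}, and define

$$T=\sum_v 1_{U_v}\,v=\sum_v v\,1_{\theta U_v}\in\mathbb Z[1/2]G .$$

Both (U_v) and (θU_v) are finite clopen partitions of Ω. Hence T is a unit, with T⁻¹ = Σ_v v⁻¹1_{U_v}. Moreover,

$$T\varphi T^{-1}=\varphi\circ\theta\qquad(\varphi\in\mathbb Z[1/2]N).\tag{1}$$

Let C = ‖T‖₁ = ‖T⁻¹‖₁. Fix a ≥ 0 with 2^a 1_K ∈ ℤN. Let λ ≥ 10C be a power of 2 such that λT ∈ 2ℤG. Set

$$f=1-\lambda T,\qquad e=2^a1_K,\qquad X=\{x\in\mathbb T^\Gamma: fx=ex=0\}.$$

Then

$$f^{-1}=-\sum_{i\ge1}\lambda^{-i}T^{-i},\qquad \|f^{-1}\|_1\le 2C/\lambda .\tag{2}$$

By Lemma 1, X is expansive.

### 3.3. The homoclinic group is trivial

It suffices to treat Γ = G. By Lemma 1, a homoclinic point has a lift y ∈ ℓ¹(G) with ξ := fy ∈ ℤG and ey ∈ ℤG.

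Write y = Σ_{v∈ℤ²} y_v v with y_v ∈ ℓ¹(N), and decompose ξ in the same way. The equation y = ξ + λTy reads

$$y_v(\omega)=\xi_v(\omega)+\lambda\,y_{v-s(\omega)}(\theta\omega).\tag{3}$$

Since ey ∈ ℤG, every y_v takes values in 2⁻ᵃℤ on K. By (3) and induction, the same holds on each θ⁻ⁱK. By Lemma 3(b) and continuity, it holds on all of Ω.

Each y_v is therefore locally constant and belongs to ℤ[1/2]N. Also sup_ω |y_v(ω)| ≤ ‖y_v‖₁ → 0 as v → ∞, so only finitely many y_v are nonzero. Thus 2^d y ∈ ℤG for some d ≥ 0. If d ≥ 1, then

$$2^{d-1}y=2^{d-1}\xi+(\lambda T/2)(2^dy)\in\mathbb ZG .$$

By descent, y ∈ ℤG. Hence Δ(X) = 0.

### 3.4. The entropy

Regard A₀ as a subgroup of the copy of Λ at cell 0. For j ≥ 1, let A_j < N be the sum of the copies of Λ at the heights in I_j. Then

$$\sum_{j\ge0}\frac1{|A_j|}=\eta,\qquad \eta':=\sum_{j\ge0}\frac{\log|A_j|}{|A_j|}<\infty .$$

The element π_j = |A_j|⁻¹Σ_{g∈A_j} g is the indicator of the characters trivial on A_j. Put B = ⌊λ/(10C)⌋, and consider the subshift

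$$\Sigma=\{\xi\in\{-B,\dots,B\}^\Gamma:\ \pi_j\xi=0\text{ for all }j\ge0\}.$$

**The subshift Σ embeds in X.** If ω is nontrivial on every A_j, then it satisfies the hypothesis of Lemma 3(a). So each compact set θ⁻ⁱK, i ≥ 0, is covered by the supports of finitely many π_j. That is,

$$1_{\theta^{-i}K}\prod_{j\le n}(1-\pi_j)=0$$

for some n. For ξ ∈ Σ, it follows from (1) that

$$eT^{-i}\xi=2^aT^{-i}1_{\theta^{-i}K}\,\xi=0 .$$

By (2), ef⁻¹ξ = 0. Thus ξ ↦ f⁻¹ξ mod 1 is a continuous equivariant map from Σ to X. It is injective because ‖f⁻¹ξ‖_∞ ≤ 1/5.

**Counting patterns in Σ.** Put h₀ = (1−η) log B − η′. Fix a finite set F ⊂ N and an integer n. Choose a finite subgroup N′ < N containing F and A₀, …, A_n.

Classify the functions N′ → {0, …, B−1} by their sums on all cosets of A₀, …, A_n. A sum on an A_j-coset takes at most B|A_j| values. Some class therefore has at least

$$B^{|N'|}\prod_{j\le n}(B|A_j|)^{-|N'|/|A_j|}\ge \exp(h_0|N'|)$$

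members. Subtracting a fixed member, we see that at least exp(h₀|N′|) functions N′ → {−B, …, B} are killed by π₀, …, π_n.

By Lemma 2, the family of all such functions has at least exp(h₀|F|) restrictions to F. Extend these functions by zero to N and let n → ∞. By compactness, the same bound holds with all the constraints imposed. Distinct cosets Nγ are independent, so the bound holds for every finite F ⊂ Γ.

Consequently, as λ → ∞,

$$h(X)\ge h(\Sigma)\ge(1-\eta)\log\lambda-O(1),\qquad h(X_f)\le\log(1+C\lambda).$$

Since η < ε and X ⊂ X_f, every sufficiently large λ gives Theorem A. ∎

## 4. Proof of Theorem B

We construct an exact sequence

$$0\to X_1\to X\to X_0\to0 .$$

Here X is finitely presented and expansive, finitely supported points are dense in X₁, and X₀ is a nonzero CPE system with trivial homoclinic group. The notation of §3 is no longer in force.

### 4.1. The group

For an integer k ≥ 1, let ℓ(k) be the integer d ≥ 0 with 3^d/2 < k < 3^{d+1}/2. Let V be the 𝔽₂-vector space with basis (e_{x,n}), indexed by (x,n) ∈ ℤ². Define a bilinear form B on V by

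$$B(e_{x,n},e_{x',n'})=1\iff n<n'\ \text{ and }\ x'-x=\ell(n'-n).$$

Let E = 𝔽₂ × V, with multiplication

$$(s,v)(s',v')=(s+s'+B(v,v'),\,v+v').$$

Put z = (1,0) and u_{x,n} = (0,e_{x,n}). These are involutions, and z is central. The u_{x,n} with a fixed n commute. For n < n′, the commutator of u_{x,n} and u_{x′,n′} is z if x′−x = ℓ(n′−n), and is trivial otherwise.

The form B is translation invariant. So ℤ² = ⟨σ,t⟩ acts on E, with σ increasing x by 1 and t increasing n by 1. Write (ℤ/6) ≀ ℤ = ⟨a,τ⟩, with lamps a_i = τⁱaτ⁻ⁱ. Set

$$\Gamma_0=\langle a,\tau\rangle\times(E\rtimes\langle\sigma,t\rangle).$$

This group is generated by a, τ, u_{0,0}, σ and t, and has the form stated in Theorem B. Fix a countable amenable group Γ ⊃ Γ₀, and abbreviate u_x = u_{x,0}.

**Lemma 4.** *Let π = ∏_x (1 ± u_x)/2, where x ranges over a finite interval and the signs are arbitrary. The elements π^{(n)} = tⁿπt⁻ⁿ, n ≥ 0, generate the unit left ideal of ℤ[1/2]E/(1+z).*

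*Proof.* Let D_d be the set of sums of subsets of {1, 3, …, 3^{d−1}}. We show by induction that the indices n ∈ D_d suffice for an interval with d elements. For d = 0 we have π = 1.

For d ≥ 1, write π = e₁π₁ = e₂π₂, where e₁ is the leftmost factor and e₂ is the rightmost. Take n ∈ D_{d−1} and n′ ∈ 3^{d−1} + D_{d−1}. Then ℓ(n′−n) = d−1. So the only anticommuting pair of involutions in π^{(n)} and π^{(n′)} is the pair u, u′ occurring in e₁^{(n)} and e₂^{(n′)}. Therefore

$$\pi^{(n)}\pi^{(n')}-\pi^{(n')}\pi^{(n)}=\pm\tfrac12\,uu'\,\pi_1^{(n)}\pi_2^{(n')} .$$

The left ideal thus contains every such product π₁^{(n)}π₂^{(n′)}. By the induction hypothesis for π₁, it contains every π₂^{(n′)}. By the induction hypothesis for π₂, conjugated by the 3^{d−1}-th power of t, it contains 1. ∎

### 4.2. The action

Let N_a = ⟨a_i : i ∈ ℤ⟩, N_u = ⟨u_i : i ∈ ℤ⟩ and N = N_a × N_u. Put G = N ⋊ ⟨τ,σ⟩ and R = ℤG. Define

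$$\nu_i=1+a_i+\dots+a_i^5,\quad \delta_i=(a_i^3-1)(a_i+1),\quad p_i=1+u_i,\quad q_i=1-u_i .$$

We omit the subscript when it is 0.

Let ζ be a primitive sixth root of unity. As functions on the dual of N, the element ν_i is nonzero exactly where a_i ↦ 1, and δ_i is nonzero exactly where a_i ↦ ζ^{±1}. In particular,

$$\nu_i\delta_i=0,\qquad p_iq_i=0,$$

and both ν_i and δ_i vanish where a_i ↦ −1. All nonzero values of these four functions are units of ℤ[1/6][ζ].

Let M be a direct sum of cyclic groups of orders 2 and 6, and let k be a positive multiple of 6. Fourier inversion identifies ℤ[1/k]M with the locally constant ℤ[1/k][ζ]-valued functions on the dual of M that commute with complex conjugation. We use the following consequence.

**(F)** *Suppose the nonzero values of a family of elements of ℤ[1/k]M are all units. Then the family generates the ideal of all elements vanishing on its common zero set.*

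Indeed, each member is a unit times the indicator of its support. An element vanishing on the common zero set has compact support, which is covered by finitely many of these supports.

Now put α = τσ, β = τσ⁻¹, λ = 13 and m = 6λ. Define

$$S=\begin{pmatrix}\alpha\nu&\alpha\delta\\0&\beta q\end{pmatrix},\qquad b=\begin{pmatrix}0\\ \beta p\end{pmatrix},\qquad c=(\delta p,\ 0).$$

Let X consist of the pairs (y,W) ∈ 𝕋^Γ × (𝕋^Γ)² satisfying

$$(t-m)y=0,\qquad(1+z)y=0,\qquad(\lambda-S)W=by,\qquad cW=0.\tag{4}$$

This action is finitely presented. Since ‖S‖₁ = 12 < λ, the first and third equations form a block triangular matrix invertible over ℓ¹(Γ). By Lemma 1, X is expansive.

Matrix multiplication gives

$$cS^i=\Big(P_i,\ \sum_{l+j+1=i}Q_{l,j}\Big),\tag{5}$$

where, for i, l, j ≥ 0,

$$P_i=\delta p(\alpha\nu)^i=\delta_0\nu_1\cdots\nu_i\,p_0\;\alpha^i,$$

$$Q_{l,j}=\delta p(\alpha\nu)^l\alpha\delta(\beta q)^j=\delta_0\nu_1\cdots\nu_l\delta_{l+1}\;p_0\,q_lq_{l-1}\cdots q_{l-j+1}\;\alpha^{l+1}\beta^j .$$

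Empty products equal 1. Since p₀q₀ = 0,

$$Q_{l,j}=0\quad\text{for }j>l.\tag{6}$$

Moving the translations to the left gives P_i = αⁱP′_i and Q_{l,j} = α^{l+1}β^jQ′_{l,j}, with

$$P_i'=\delta_{-i}\nu_{-i+1}\cdots\nu_0\,p_{-i},$$

$$Q_{l,j}'=\delta_{-l-j-1}\nu_{-l-j}\cdots\nu_{-j-1}\delta_{-j}\;p_{j-l-1}\,q_{j-1}\cdots q_0 .$$

### 4.3. The kernel

The kernel of (y,W) ↦ y is

$$X_1=\{W:(\lambda-S)W=0,\ cW=0\}.$$

**Proposition 5.** *Finitely supported points are dense in X₁.*

*Proof.* We may work over G. Consider the following left submodules of the row module R²:

$$I=R^2(\lambda-S)+Rc,\qquad J=\sum_{i\ge0}RcS^i,\qquad \bar J=\{r:6^kr\in J\text{ for some }k\}.$$

The annihilator of X₁ is I. Since rS ≡ λr mod I for every row r, we have J ⊂ I. Also J̄S ⊂ J̄. Grade R by the exponent of τ. Then S has degree 1, and J and J̄ are graded submodules.

**Step 1: J̄ ⊂ I.** The elements 1, a, a², δ, aδ, ν form a ℤ-basis of ℤ⟨a⟩. To see this, note that ν−aδ, δ and aδ are monic of degrees 3, 4 and 5. The ideals generated by ν and δ are ℤν and ℤδ + ℤaδ respectively.

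Use the resulting product basis of ℤN_a. The ideals generated by δ_{−i}ν_{−i+1}⋯ν₀, for i ≥ 0, are spanned by pairwise disjoint subsets of this basis. So ℤN/(P′_i : i ≥ 0) is, as an abelian group, a direct sum of copies of ℤN_u and of the groups ℤN_u/(p_{−i}). It is torsion-free. Hence R/Σ_i RP_i is torsion-free.

Let r = (r₁,r₂) ∈ J̄. By torsion-freeness, r₁ ∈ Σ_i RP_i. After subtracting an element of J, we may assume r₁ = 0. Some 6^k r₂ is a finite left combination of the Q_{l,j}. By (6), r₂(βq)ⁱ = 0 for large i.

Thus rSⁱ = 0, and so λⁱr ∈ I. Since also 6^k r ∈ I, and λ is prime to 6, we get r ∈ I.

**Step 2: a description of J̄.** In the dual of N, let Z₁ be the common zero set of the P′_i, and Z₂ that of the Q′_{l,j}. For r ∈ R² write

$$r_k=\sum_{g\in\langle\tau,\sigma\rangle}g\,r_{k,g},\qquad r_{k,g}\in\mathbb ZN,\quad k=1,2.$$

Call the numbers r_{k,g}(ω), for ω ∈ Z_k, the *values* of r. They lie in ℤ[ζ] and have modulus at most ‖r‖₁.

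For fixed i, the left factors δ₀ν₁⋯ν_i and δ₀ν₁⋯ν_lδ_{l+1}, l < i, of the summands in (5) have disjoint supports. After inverting 6, left multiplication by idempotents therefore isolates each summand. By (F),

$$r\in\bar J\iff\text{all values of }r\text{ are zero}.\tag{7}$$

Moreover,

$$\text{all values of }r\text{ lie in }\lambda\mathbb Z[\zeta]\ \Longrightarrow\ r\in\lambda R^2+\bar J.\tag{8}$$

To prove (8), split each r_{k,g} using the indicator of the clopen, conjugation-invariant set on which it takes values in λℤ[ζ]. One part lies in λℤ[1/6]N, and the other vanishes on Z_k. So a power of 6 times r lies in λR² + J̄. Since λ is prime to 6, so does r.

**Step 3: test points.** Fix k ∈ {1,2}, ω ∈ Z_k and n ≥ 0. Consider the characters that agree with ω, or with its conjugate, on all a_i and u_i with |i| ≤ n, and that send a_{−n−1} to −1 and u_{n+1} to 1. Let φ ∈ ℤN be a power of 6 times the indicator of this set. Let v be the column with φ in entry k and zero in the other entry.

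With translations moved to the left, every word in S^{n+2} contains ν_{−n−1}, δ_{−n−1} or q_{n+1}. Hence S^{n+2}v = 0.

Similarly, every word in cS^{n+1} contains δ_{−n−1}. For i ≤ n, the words in the k-th entry of cSⁱ involve only lamps in [−n,n], and they vanish at ω and its conjugate. Hence cSⁱv = 0 for all i ≥ 0.

The finite sum

$$W_v=\sum_{i\ge0}\lambda^{-i-1}S^iv$$

therefore satisfies (λ−S)W_v = v and cW_v = 0. Modulo 1, it is a finitely supported point of X₁.

**Step 4: density.** Suppose r ∈ R² annihilates all finitely supported points of X₁. We must show that r ∈ I.

Let r° be the homogeneous component of r of lowest degree. We have rW_v ∈ R, and the component of rW_v in that degree is λ⁻¹r°v. Taking n large in Step 3 shows that all values of r° lie in λℤ[ζ]. By (8), r° ≡ λr′ mod J̄ for some homogeneous r′ of the same degree.

By Step 1, we may replace r° by r′S without changing r modulo I. If r is not homogeneous, this raises its lowest degree without raising its highest degree. So we may assume that r is homogeneous.

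Repeating the replacement now gives homogeneous rows r^{(i)} such that

$$r^{(i)}\equiv r\pmod I,\qquad rS^i\equiv\lambda^ir^{(i)}\pmod{\bar J}.$$

By (7), the values of r^{(i)} have modulus at most ‖r‖₁(12/13)ⁱ. They lie in the discrete ring ℤ[ζ], so they all vanish for large i. Then r^{(i)} ∈ J̄ ⊂ I, and hence r ∈ I. ∎

### 4.4. The quotient

For 0 ≤ j ≤ l, put

$$g_{l,j}=\delta_{-l-j-2}\,\nu_{-l-j-1}\cdots\nu_{-j-2}\,\delta_{-j-1},$$

which has l factors of type ν. Define

$$X_0=\{y\in\mathbb T^\Gamma:\ (t-m)y=(1+z)y=0,\ \ g_{l,j}y=0\text{ for }0\le j\le l\}.$$

These relations generate an ideal 𝔞 of ℤH, where M = N_a × ⟨z⟩ and H is the abelian group M × ⟨t⟩.

Let Z be the common zero set of 1+z and the g_{l,j} in the dual of M. For a character ω of M, let χ_ω : ℤH → ℂ be the ring homomorphism extending ω with t ↦ m. Since ℤH/(t−m) = ℤ[1/m]M, fact (F) gives

$$\mathfrak a=\bigcap_{\omega\in Z}\ker\chi_\omega.\tag{9}$$

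**Lemma 6.** *The set Z is nonempty and nowhere dense. Each nonempty relatively open subset of Z has positive Haar measure.*

*Proof.* The Haar measures of the supports of the g_{l,j} sum to

$$\sum_{l\ge0}\frac{l+1}{9\cdot6^{l}}=\frac4{25}.$$

So Z is nonempty. It is nowhere dense because g_{n,n} involves only lamps with index less than −n.

Given ω ∈ Z, condition a random character to agree with ω on z and on the a_i with |i| ≤ n, and to send a_{−n−1} to −1. Each g_{l,j} involves an interval of negative indices. If that interval lies in [−n,−1] or contains −n−1, then g_{l,j} vanishes. Otherwise g_{l,j} is independent of the conditioning. The conditional probability of Z is therefore at least 21/25. ∎

In particular, X₀ ≠ 0.

**Proposition 7.** *The image of X under (y,W) ↦ y is exactly X₀.*

*Proof.* By (5) and (6),

$$cS^ib=\sum_{\substack{l+j+1=i\\0\le j\le l}}\mu_{l,j}\,v_{l,j},\tag{10}$$

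where v_{l,j} = α^{l+1}β^{j+1} and

$$\mu_{l,j}=\delta_0\nu_1\cdots\nu_l\delta_{l+1}\;p_0\,q_l\cdots q_{l-j+1}\,p_{l-j}.$$

Distinct μ_{l,j} have product zero: use νδ = 0 if their first indices differ, and pq = 0 otherwise. Also

$$v_{l,j}^{-1}\mu_{l,j}v_{l,j}=g_{l,j}\,\mu',\tag{11}$$

where μ′ is a nonzero product of elements p_x and q_x.

*The image lies in X₀.* Let (y,W) ∈ X and fix j ≤ l. Iterating (4) gives

$$\lambda^kW=S^kW+\sum_{i<k}\lambda^{k-1-i}S^iby .$$

Take k > 2l+1 and multiply on the left by μ_{l,j}c. The left side becomes zero, and μ_{l,j}cS^k = 0 by (5) and (6). By (10), only one term of the sum survives. Using (11), we find that a power of λ times (g_{l,j}μ′)² kills y.

Choose an idempotent π as in Lemma 4 whose support lies in that of μ′, and put y′ = g_{l,j}y. By (F), π belongs to the left ideal

$$\mathfrak b=\{\rho\in\mathbb Z[1/m]E:\ (m^k\rho)y'=0\text{ for all large }k\}.$$

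This ideal also contains 1+z. Since ty′ = my′, for large k we have

$$(m^{k+1}t\rho t^{-1})y'=t(m^k\rho)y',$$

so t𝔟t⁻¹ ⊂ 𝔟. Lemma 4 now gives 1 ∈ 𝔟. Thus t^k y′ = m^k y′ = 0 for some k, and hence y′ = 0. So y ∈ X₀.

*The image contains X₀.* For ω ∈ Z, s ∈ ℂ and γ ∈ Γ, define a real function supported on Hγ by

$$y(h\gamma)=\operatorname{Re}\big(s\,\chi_\omega(h)^{-1}\big).$$

It satisfies the equations of X₀ over ℝ. By (9) and duality, the reductions modulo 1 of these functions generate a dense subgroup of X₀.

Each such y is bounded on every right coset of G, because G ∩ H = N_a. We can therefore define W = (λ−S)⁻¹by separately on each of those cosets. By (10) and (11), cSⁱby = 0 for all i, so cW = 0. Thus (y,W) mod 1 lies in X. The image of X is a closed subgroup, so it contains X₀. ∎

**Proposition 8.** *We have Δ(X₀) = 0, and every nonzero algebraic factor of X₀ has positive entropy.*

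*Proof.* Let X_H ⊂ 𝕋^H be the H-system defined by 𝔞.

*Homoclinic points.* By Lemma 1, a homoclinic point of X_H has a lift y = Σ_i tⁱy_i ∈ ℓ¹(H), with y_i ∈ ℓ¹(M), such that 𝔞y ⊂ ℤH. Put ξ = (t−m)y ∈ ℤH.

If ω ∉ Z, then 1+z or some g_{l,j} is nonzero at ω. It follows that y_i(ω) = 0 for all but finitely many i, and hence χ_ω(ξ) = 0. Since Z is nowhere dense, χ_ω(ξ) = 0 for every ω.

Thus ξ ∈ (t−m)ℤH. As t−m is invertible in ℓ¹(H), we get y ∈ ℤH. So Δ(X_H) = 0, and hence Δ(X₀) = 0.

*Entropy over H.* Let ρ₁ ∈ ℤH \ 𝔞. By (9) and Lemma 6, the set

$$Z'=\{\omega\in Z:\chi_\omega(\rho_1)\ne0\}$$

has measure κ > 0. By (9), the annihilator of X′ = ρ₁X_H is ⋂_{ω∈Z′} ker χ_ω.

We claim that, for every finite F ⊂ H, the group X′ has at least λ^{κ|F|} points that are (1/λ)-separated on F. Write F = ⋃_{|i|≤n} tⁱF_i, with all F_i contained in a finite subgroup M′ < M.

Let Y be the restriction of X′ to M′. Its dual is the image of ℤM′ under the characters in Z′. These characters have at least κ|M′| distinct restrictions to M′. So the dual is torsion-free of rank at least κ|M′|, and Y is a torus of at least that dimension. By Lemma 2, its λ-torsion subgroup Y[λ] has at least λ^{κ|F_i|} restrictions to F_i.

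Every sequence y_{−n}, …, y_n in Y with y_{i−1} = my_i occurs as the restrictions of a point of X′ to the sets tⁱM′. Indeed, the last term is arbitrary and determines the others.

Choose the terms successively in increasing order. Since Y is divisible, there is a choice at each step. Since λ divides m, that choice may be changed by any element of Y[λ]. Using changes with distinct restrictions to F_i proves the claim.

*Entropy over Γ.* A nonzero algebraic factor of X₀ factors further onto ρX₀ for some ρ ∈ ℤΓ \ ℤΓ𝔞. Write

$$\rho=\sum_{\gamma\in D}\gamma\rho_\gamma,\qquad \rho_\gamma\in\mathbb ZH,$$

where D is finite and the cosets γH are distinct. After left translation of ρ, we may assume that 1 ∈ D and ρ₁ ∉ 𝔞.

Given a finite F ⊂ Γ, select each right coset of H independently with probability 1/2. Let F′ consist of those w ∈ F for which Hw is selected and none of the cosets Hγ⁻¹w, γ ∈ D \ {1}, is selected. For each w these |D| cosets are distinct. So some selection gives |F′| ≥ 2^{−|D|}|F|.

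If y ∈ X₀ is supported on the selected cosets, then ρy = ρ₁y on F′. Apply the claim independently on each selected coset. This gives at least λ^{κ|F′|} points of ρX₀ that are (1/λ)-separated on F. Therefore

$$h(\rho X_0)\ge 2^{-|D|}\kappa\log\lambda>0 .\qquad∎$$

### 4.5. Conclusion

By Proposition 7, X/X₁ ≅ X₀ ≠ 0. Homoclinic points map to homoclinic points, so Proposition 8 gives Δ(X) ⊂ X₁. By Proposition 5, the closure of Δ(X) is exactly X₁. In particular, Δ(X) is not dense in X.

The closed subgroup IE(X) contains Δ(X), and hence contains X₁. So X/IE(X) is a zero-entropy algebraic factor of X₀. By Proposition 8 it is zero. Thus X has CPE, which proves Theorem B. ∎
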